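\documentclass[11pt,oneside,article]{memoir}
\settypeblocksize{*}{35.5pc}{*}
\setlrmargins{*}{*}{1}
\setulmarginsandblock{1.1in}{1.4in}{*}
\checkandfixthelayout
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HR}{\mathbf{HR}}
\newcommand{\bag}{\operatorname{bag}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Hypergraph Categories of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wiring diagram is evaluated in a hypergraph category by building it from small pieces, at a cost that depends on how many wires are handled at once. The Frobenius axioms prove that any two constructions of one diagram are equal, but the proof may pass through constructions far wider than either. We determine when this can be avoided. Consider the operad generated by the cospans with at most $a$ ports on each box and at most $\ell$ nodes, where $a<\ell$. We prove that it is finitely presented if and only if $\ell\geq\floor{3a/2}$.

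The obstruction answers a question of Courcelle and Engelfriet. The algebra of graphs of treewidth at most $t$ was known to have a finite equational presentation for $t\leq3$; we show that it has none for any $t\geq4$. The positive direction comes from a theorem on arbitrary symmetric submodular functions: any two branch decompositions of width at most $a$ are joined, through such decompositions, by quadratically many moves whose size depends only on $a$.
\end{abstract}

\chapter{Introduction}

Here is a network, in which each edge stands for a component with two terminals:
\begin{equation}\label{eq.picture}
\begin{aligned}
\begin{tikzpicture}[x=1cm,y=.7cm,
  nd/.style={circle,draw,fill=white,inner sep=1.5pt,font=\scriptsize}]
\foreach \i/\h in {1/1,2/0,3/1,4/0,5/1,6/0,7/1,8/0}
  \node[nd] (p\i) at (\i,\h) {$\i$};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7,7/8,1/3,2/4,3/5,4/6,5/7,6/8}
  \draw (p\i)--(p\j);
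\node[nd] (u) at (4.5,3) {$u$};
\node[nd] (v) at (4.5,-2) {$v$};
\draw (u) to[out=180,in=70] (p1) (u) to[out=195,in=90] (p2)
      (u) to[out=-15,in=100] (p7) (u) to[out=0,in=90] (p8)
      (v) to[out=180,in=-90] (p1) (v) to[out=165,in=-80] (p2)
      (v) to[out=15,in=-90] (p7) (v) to[out=0,in=-110] (p8);
\end{tikzpicture}
\end{aligned}
\end{equation}
Imagine that the strip in the middle has $n$ nodes rather than $8$, and that we must compute the behavior of the whole while holding at most five nodes at a time. One method is to hold $u$ and $v$ throughout and sweep along the strip, three nodes at a time. Another is to dispose of $u$, holding it together with its four neighbors, then of $v$, and then to sweep along the strip while holding its last two nodes.

The two methods give the same answer, whether the components are resistors, tensors or database tables. The reason is that each of these lives in a hypergraph category, where the axioms of special commutative Frobenius monoids identify all constructions that have the same pattern of connections \cite{Lack,RSW}. Fong and Spivak \cite{FS} expressed this as an equivalence: objectwise-free hypergraph categories are the same as cospan-algebras. Thus a finite list of axioms accounts for the whole operad of wiring diagrams \cite{Spivak}. Presentations of that operad, and of the corresponding algebra of graphs, are given by Yau \cite{Yau} and by Bauderon and Courcelle \cite{BC}.

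The usual proofs, however, rewrite a construction to a normal form in which all the wires are present at once. Can the two methods be proved equal, from a fixed finite list of axioms, without ever holding more than five nodes? We will see that they cannot, and that six nodes are enough.

\subsection{Width, and a question of Courcelle and Engelfriet}

The graphs that can be built while holding at most $k$ nodes are those of treewidth at most $k-1$. For the relation between such width measures and categorical composition, see \cite{BBFK,DS}. These graphs form an algebra $\HR_k$, whose operations glue graphs along at most $k$ marked vertices. Dynamic programming over a tree decomposition amounts to evaluating a term of this algebra.

Courcelle and Engelfriet \cite{CE} left open whether $\HR_k$ has a finite equational presentation. Cosme Ll\'opez and Pous \cite{CP} found a finite presentation for treewidth two; see also \cite{DP}. Doumane, Humeau and Pous \cite{DHP} found one for treewidth three, through a detailed analysis of the structure of those graphs. We know of no earlier answer for any larger treewidth.

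The question becomes clearer once we separate two resources: the number $a$ of wires passed from one stage of a construction to the next, and the number $\ell$ of nodes held during a stage. Treewidth corresponds essentially to $\ell=a+1$.

\subsection{Statement of main theorems}

A wiring diagram is a cospan of finite sets $X_1+\dots+X_n\to N\leftarrow Y$. We call $X_1,\dots,X_n,Y$ its boxes, their elements its ports, and the elements of $N$ its nodes. Let $\W_{a,\ell}$ be the operad generated by the wiring diagrams with at most $a$ ports on each box and at most $\ell$ nodes. Our main theorem says exactly when its algebras, which are the cospan-algebras of bounded width, can be defined by finitely many axioms.

\begin{theorem}\label{thm.main}
Let $0\leq a<\ell$. The operad $\W_{a,\ell}$ is finitely presented if and only if $\ell\geq\floor{3a/2}$.
\end{theorem}

On the line $\ell=a+1$ the condition reads $a\leq3$. So the known positive results stop at the right place, and our second theorem confirms this in the syntax of Courcelle and Engelfriet.

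\begin{theorem}\label{thm.hr}
For $k\geq5$, the algebra $\HR_k$ has no finite equational presentation. More strongly, if $k\leq\ell<\floor{3(k-1)/2}$, then no finite set of equations valid in $\HR_\ell$ implies all the valid equations between variable-free terms of $\HR_k$.
\end{theorem}

The positive half of Theorem~\ref{thm.main} uses little about wiring diagrams beyond submodularity. A \emph{move of size at most $K$} cuts at most $K$ subtrees off a tree and reconnects them differently.

\begin{theorem}\label{thm.branch}
Let $\lambda$ be a connectivity function on a finite set $E$. Any two branch decompositions of $\lambda$ of width at most $a$ are joined by at most $|E|^2$ moves of size at most $2\cdot3^{a+2}$, through branch decompositions of width at most $a$.
\end{theorem}

This covers branch-width of graphs and matroids, rank-width, and the contraction orders of a tensor network. In each case, any decomposition can be turned into an optimal one by moves of bounded size without ever increasing beyond its original width. The relations we obtain for $\W_{a,\ell}$ are all the true equations up to a certain size; we make no attempt to find a short list.

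Several tools come from structural graph theory. The factor $3/2$ is the one in Robertson and Seymour's comparison of treewidth with branch-width \cite{RS}. Shifting a decomposition across a separation of least order goes back to Thomas \cite{Thomas} and to Geelen, Gerards and Whittle \cite{GGW}, and our axiom (P3) below is modeled on the closure under shifting of Diestel and Oum \cite{DO}. Our sorting step is close to the refinement operation of Fomin and Korhonen \cite{FK}. What we add is the choice of a single separation that every decomposition can reach by bounded moves, and the matching obstruction.

\subsection{Plan of paper}

Section~\ref{sec.defs} defines terms (\S\ref{sec.terms}) and trees (\S\ref{sec.trees}), and shows how to pass from the first to the second (\S\ref{sec.translate}). Section~\ref{sec.moves} proves a general form of Theorem~\ref{thm.branch}. Section~\ref{sec.threshold} studies the network \eqref{eq.picture} and its wider relatives (\S\ref{sec.graph}), and then proves Theorem~\ref{thm.main} (\S\ref{sec.mainproof}) and Theorem~\ref{thm.hr} (\S\ref{sec.hr}).

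\subsection{Notation and terminology}
\begin{itemize}
\item Operads are colored and symmetric. We use a single wire label throughout.
\item For $B\subseteq E$ we write $B^c=E\setminus B$.
\item A \emph{tree decomposition} of a graph assigns a set of graph vertices, called a \emph{bag}, to each vertex of a tree. Every edge of the graph must lie in some bag, and the bags containing any given graph vertex must form a nonempty subtree. We use the standard fact that every clique lies in some bag.
\end{itemize}

\chapter{Basic definitions: terms and trees}\label{sec.defs}

A construction of a wiring diagram can be recorded algebraically, as a term, or combinatorially, as a tree whose leaves are the boxes. In this section we define both and compare them.

\section{Wiring diagrams of bounded width}\label{sec.terms}

Let $\W$ be the operad underlying the symmetric monoidal category of cospans of finite sets. Its colors are the sets $\{1,\dots,m\}$. An operation $(X_1,\dots,X_n)\to Y$ is an isomorphism class of cospans $X_1+\dots+X_n\to N\leftarrow Y$, and composition is by pushout. The $X_i$ are the \emph{inner} boxes and $Y$ is the \emph{outer} box. A box or port \emph{meets} the nodes in its image. A node met by no box is \emph{floating}.

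\begin{definition}
Fix $0\leq a<\ell$. A wiring diagram is \emph{small} if each box has at most $a$ ports and there are at most $\ell$ nodes. The operad $\W_{a,\ell}\subseteq\W$ has the colors with at most $a$ elements, and is generated by the small diagrams.
\end{definition}

\begin{example}
An object $x$ in a hypergraph category $\mathcal H$ gives a cospan-algebra $m\mapsto\mathcal H(I,x^{\otimes m})$ \cite{FS}. Its values for $m\leq a$ form an algebra for $\W_{a,\ell}$. When $\mathcal H$ consists of matrices and $x$ has dimension $d$, a small diagram acts by a sum over at most $d^\ell$ assignments of indices.
\end{example}

We call a small diagram with at most $2^\ell$ inner boxes a \emph{generator}. There are finitely many generators, and they do generate. Indeed, in a small diagram with more than $2^\ell$ inner boxes, two inner boxes meet the same set $S$ of nodes. These two can be combined first, by a generator whose node set and outer box are both $S$, leaving a small diagram with fewer boxes.

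A \emph{term} is a formal composite of generators, and its \emph{value} is their composite in $\W$. We picture a term as a tree with a generator at each vertex. An edge between two generators is an \emph{intermediate box}, and the remaining boxes are those of the value. A \emph{rewrite of size at most $K$} replaces a connected piece of a term by another piece with the same value, where each piece has at most $K$ generators.

There are finitely many terms of each size, and finite presentability does not depend on the choice of a finite generating set. Hence \emph{$\W_{a,\ell}$ is finitely presented if and only if, for some $K$, any two terms with the same value are joined by rewrites of size at most $K$.}

\section{Connectivity functions, trees and moves}\label{sec.trees}

A \emph{connectivity function} on a finite set $E$ is a map $\lambda\colon2^E\to\mathbb N$ with $\lambda(\varnothing)=0$, $\lambda(B)=\lambda(B^c)$ and
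\begin{equation}\label{eq.submod}
\lambda(B\cup X)+\lambda(B\cap X)\leq\lambda(B)+\lambda(X).
\end{equation}
Replacing $X$ by its complement gives
\begin{equation}\label{eq.posimod}
\lambda(B\setminus X)+\lambda(X\setminus B)\leq\lambda(B)+\lambda(X).
\end{equation}

Let $|E|\geq3$. A \emph{tree on $E$} is a finite tree whose leaves are the elements of $E$ and whose other vertices, the \emph{inner} ones, have degree at least three. It has at most $|E|-2$ inner vertices. Each edge divides $E$ into two sets, called \emph{branches}, and each branch carries the subtree on its side of the edge. Any two branches are nested, or disjoint, or have union $E$. The branches around an inner vertex form a partition of $E$, called the \emph{star} of that vertex.

Two trees differ by a \emph{move of size at most $K$} if $E$ can be partitioned into at most $K$ sets, each of which is a branch carrying the same subtree in both.

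\begin{definition}\label{def.admissible}
Let $D\geq3$. A set $\PP$ of partitions of $E$ is \emph{admissible}, of order $a$ and degree $D$, if the following hold.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item Each member has between $3$ and $D$ parts, and each part $B$ has $\lambda(B)\leq a$.
\item Every partition into three parts, each with $\lambda\leq a$, is a member.
\item Suppose that $(B_0,\dots,B_d)\in\PP$ and that $X\subseteq E$ satisfies $\lambda(X)\leq\lambda(X\cap B_0)$ and $\lambda(X)\leq\lambda(X\setminus B_i)$ for $1\leq i\leq d$. Then the nonempty sets among
\[
B_0\cup X,\quad B_1\setminus X,\quad\dots,\quad B_d\setminus X
\]
form a member of $\PP$, provided there are at least three of them.
\end{enumerate}
A \emph{$\PP$-tree} is a tree on $E$ all of whose stars belong to $\PP$.
\end{definition}

We call the partition in (P3) the \emph{shift} by $X$. By \eqref{eq.submod} and \eqref{eq.posimod}, the hypothesis of (P3) ensures that shifting does not increase $\lambda$ on any part.

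\begin{example}\label{ex.branch}
It follows that the partitions named in (P2) already form an admissible set, of degree $3$. Its trees are the \emph{branch decompositions of width at most $a$}.
\end{example}

The example we need comes from a wiring diagram $\varphi$. Let $E$ be the set of all its boxes, including the outer one. For $B\subseteq E$, let $\partial B$ be the set of nodes met both by a box in $B$ and by a box in $B^c$. Then $\lambda(B)=|\partial B|$ is a connectivity function, as one checks node by node. For a partition $\pi$ of $E$, let $\bag(\pi)$ be the set of nodes met by at least two of its parts. Let $\PP_\varphi$ consist of the partitions $\pi$ that satisfy (P1) with $D=2^\ell+1$ and have $|\bag(\pi)|\leq\ell$.

\begin{proposition}\label{prop.admissible}
If $\ell\geq\floor{3a/2}$, then $\PP_\varphi$ is admissible.
\end{proposition}
\begin{proof}
If $\pi=(B_0,B_1,B_2)$, each node of $\bag(\pi)$ lies in at least two of the sets $\partial B_i$. When these have size at most $a$, we get $2|\bag(\pi)|\leq3a$. This proves (P2).

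For (P3), let $\pi'$ be the shift of $\pi=(B_0,\dots,B_d)$ by $X$. Since $\lambda(X)\leq\lambda(X\cap B_0)$, it suffices to show that
\[
|\bag(\pi')|+|\partial(X\cap B_0)|\leq|\bag(\pi)|+|\partial X|.
\]
If a node is not counted on the right, then all the boxes meeting it lie in one $B_i$ and on one side of $X$, so it is not counted on the left. If a node is counted twice on the left, then it meets a box in $X\cap B_0$ and a box in some $B_i\setminus X$ with $i\geq1$, so it is counted twice on the right.
\end{proof}

\section{From terms to trees}\label{sec.translate}

Our goal in this subsection is the following comparison. It holds for all $a<\ell$.

\begin{proposition}\label{prop.translate}
Let $\varphi\in\W_{a,\ell}$ have no floating nodes. If $\varphi$ has at most two boxes, any two terms with value $\varphi$ are joined by rewrites of size at most $2$. Otherwise each $\PP_\varphi$-tree $T$ determines a term $t_T$ with value $\varphi$, such that:
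\begin{enumerate}[label=\upshape(\roman*)]
\item every term with value $\varphi$ is joined to some $t_T$ by rewrites of size at most $2$;
\item if $T$ and $T'$ differ by a move of size at most $K$, where $K\geq2$, then $t_T$ and $t_{T'}$ are joined by rewrites of size at most $K$.
\end{enumerate}
\end{proposition}

We first show how to remove superfluous ports. Call a term \emph{reduced} if, for each intermediate box and each of the two generators it joins, its ports meet distinct nodes of that generator, and each of these nodes is also met by another box of that generator.

\begin{lemma}\label{lem.reduce}
Every term can be made reduced by rewrites of size $2$ that preserve its underlying tree. In a reduced term, each node $x$ of the value is represented once in each generator of a subtree $S_x$, once among the ports on each edge of $S_x$, and nowhere else. If $x$ is floating, $S_x$ is a single generator. Otherwise it is the smallest subtree containing the generators to which the boxes meeting $x$ are attached.
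\end{lemma}
\begin{proof}
If two ports of an intermediate box meet the same node on one side, identify these ports, and identify the nodes they meet on the other side. If a node of a generator is met by just one port, and this port belongs to an intermediate box, delete the node and the port. Both rewrites preserve the pushout of the two generators involved, and both lower the number of intermediate ports. When neither applies, the term is reduced.

Form a graph whose vertices are the nodes of all the generators and whose edges are the intermediate ports. The nodes of the value are its connected components. In a reduced term, the projection from a component $x$ to the tree of the term is locally injective, hence injective. Let $S_x$ be its image. If $S_x$ has an edge, then at each of its leaves $x$ is met by a second box, which must be a box of the value. This gives the stated description.
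\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.translate}]
Given $T$, put at each inner vertex with star $\pi$ the generator that has node set $\bag(\pi)$ and a box $\partial B$ for each $B\in\pi$. At each leaf $b$, put a \emph{cap}: the generator whose nodes are those met by $b$ and whose two boxes are $b$ and $\partial\{b\}$. Root the tree at the outer box. This defines $t_T$, up to renumbering ports and inner boxes, which can be done by rewrites of size at most $2$. Each node of $\varphi$ occurs along a subtree, so the value is $\varphi$.

Given any term with value $\varphi$, insert an identity generator at every box of $\varphi$, and then reduce. By Lemma~\ref{lem.reduce}, each intermediate box is now $\partial B$, where $B$ is the set of boxes on one side of it. The inserted generators have become the caps. The nodes of any other generator are those met from at least two directions. If such a generator has just one box, it has no nodes; if it has two, it is a bijection between them. In either case we absorb it into a neighbor. With at most two boxes, what remains is determined by $\varphi$ up to renumbering. Otherwise it is $t_T$ for a $\PP_\varphi$-tree $T$, which proves (i).

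For (ii), let $C_1,\dots,C_s$ be the branches kept by the move, where we may assume $3\leq s\leq K$. In either tree, the part connecting them has at most $s-2$ vertices. Its value is the diagram with node set $\bag(C_1,\dots,C_s)$ and boxes $\partial C_i$, which is the same for both trees.
\end{proof}

\begin{remark}\label{rem.floating}
Floating nodes cause no difficulty. Let $\omega$ be the generator with one node, no inner boxes and no ports. Let $p\colon(Y,\varnothing)\to Y$ be the generator that is the identity on $Y$. In a reduced term, a floating node belongs to a single generator $g$, and $g=p(g',\omega)$, where $g'$ is $g$ without that node. So rewrites of size at most $3$ bring any term to the form $s(\omega,\dots,\omega)$. Here the value of $s$ is the original value with each floating node replaced by an inner box without ports. In comparing two terms with the same value, we may therefore assume that there are no floating nodes.
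\end{remark}

\chapter{Trees of bounded width are connected by bounded moves}\label{sec.moves}

Throughout this section, $\lambda$ is a connectivity function on $E$, and $\PP$ is admissible of order $a$ and degree $D$. We will prove the following. By Example~\ref{ex.branch}, it contains Theorem~\ref{thm.branch}.

\begin{theorem}\label{thm.moves}
Any two $\PP$-trees are joined, through $\PP$-trees, by at most $|E|^2$ moves of size at most $2D^{a+2}$.
\end{theorem}

In \S\ref{sec.tight} we choose a set $X\subseteq E$ that does not depend on the trees. In \S\ref{sec.sort} we show that every tree can be moved to one that has $X$ as a branch. An induction in \S\ref{sec.induction} completes the proof.

\section{Tight sets}\label{sec.tight}

\begin{lemma}\label{lem.centroid}
Let $q\geq1$ and $X\subseteq E$ with $|X|\geq Dq$. Every $\PP$-tree has an edge with at least $q$ elements of $X$ on each side.
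\end{lemma}
\begin{proof}
If an edge divides $X$ exactly in half, we are done. Otherwise direct each edge toward the side containing most of $X$. Some vertex has all its edges directed inward, and it is not a leaf, since $|X|\geq3$. Each of its at most $D$ branches contains less than half of $X$, and one of them contains at least $|X|/D$ elements of $X$.
\end{proof}

\begin{definition}
A set $X\subseteq E$ is \emph{$q$-tight} if $|X|,|X^c|\geq Dq$, and $\lambda(X)\leq\lambda(Z)$ for every $Z$ with $|Z|,|Z^c|\geq q$.
\end{definition}

Thus $X$ has least order even among separations that are somewhat less balanced than itself.

\begin{lemma}\label{lem.tight}
Suppose that $|E|\geq D^{a+2}$ and that a $\PP$-tree exists. Then for some $1\leq q\leq D^a$ there is a $q$-tight set $X$ with $\lambda(X)\leq a$.
\end{lemma}
\begin{proof}
For $0\leq i\leq a+1$, let $m_i$ be the least value of $\lambda(Z)$ subject to $|Z|,|Z^c|\geq D^i$. Lemma~\ref{lem.centroid}, applied to $E$, gives $m_{a+1}\leq a$. So $0\leq m_0\leq\dots\leq m_{a+1}\leq a$, and $m_i=m_{i+1}$ for some $i\leq a$. Take $q=D^i$, and let $X$ attain $m_{i+1}$.
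\end{proof}

Fix such $q$ and $X$, and put $Y=X^c$. Every subset $Z\subseteq X$ with $|Z|\geq q$ has $\lambda(Z)\geq\lambda(X)$. This has two consequences, which hold equally with $X$ and $Y$ exchanged.
\begin{enumerate}[label=(T\arabic*)]
\item If $|X\setminus B|\geq q$, then $\lambda(B\cap Y)\leq\lambda(B)$. This follows from \eqref{eq.posimod}.
\item If $(B_0,\dots,B_d)\in\PP$ and $|X\cap B_0|\geq q$, then (P3) applies to the shift by $X$. Indeed, each $X\setminus B_i$ with $i\geq1$ contains $X\cap B_0$.
\end{enumerate}

\section{Sorting a tree along a tight set}\label{sec.sort}

Our aim is now the following.

\begin{proposition}\label{prop.reach}
Every $\PP$-tree is joined to one having $X$ as a branch by at most $|E|-1$ moves of size at most $4qD$, through $\PP$-trees.
\end{proposition}

We need three lemmas. Call a branch $B$ \emph{pure} if it is contained in $X$ or in $Y$. Call it \emph{sorted} if it is pure, or if $B\cap X$ and $B\cap Y$ are both branches. Call it \emph{free} if $|X\setminus B|\geq q$ and $|Y\setminus B|\geq q$. Every singleton is free, and so is every branch contained in a free branch.

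\begin{lemma}\label{lem.sort}
A free branch $B$ of a $\PP$-tree can be made sorted by moves of size at most $2D$ that change only its subtree and pass through $\PP$-trees. At most one move is needed for each inner vertex of that subtree.
\end{lemma}
\begin{proof}
We use induction on $|B|$, and may assume that $B$ is not pure. Let $v$ be the vertex at the top of its subtree, with star $(B^c,B_1,\dots,B_d)$. First sort $B_1,\dots,B_d$. Then $B^c$ and the nonempty sets $B_i\cap X$ and $B_i\cap Y$ partition $E$ into fewer than $2D$ branches. Reconnect these through three vertices, with stars
\begin{gather*}
(B^c,\;B\cap X,\;B\cap Y),\\
(B^c\cup Y,\;B_1\cap X,\dots,B_d\cap X),\qquad
(B^c\cup X,\;B_1\cap Y,\dots,B_d\cap Y).
\end{gather*}
Here we omit empty parts, and suppress a vertex if only two parts remain. Since $B$ is free, the first star lies in $\PP$ by (T1) and (P2). The other two are the shifts of the star of $v$ by $Y$ and by $X$, so they lie in $\PP$ by (T2).
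\end{proof}

The next lemma says that sorting reaches all but a bounded part of the tree.

\begin{lemma}\label{lem.core}
In every $\PP$-tree, $E$ can be partitioned into at most $2qD$ free branches.
\end{lemma}
\begin{proof}
If some edge has two free sides, use those. Suppose not. Then two free branches cannot have union $E$, since one would contain the complement of the other. So the maximal free branches are disjoint, and they partition $E$. Removing their subtrees leaves a tree, the \emph{core}, in which no edge has a free side.

A branch that is not free contains all but fewer than $q$ elements of $X$, or all but fewer than $q$ elements of $Y$. As $|X|,|Y|\geq3q$, the two sides of an edge cannot both do this for the same set. So each edge of the core has a side $B$ with
\[
|X\setminus B|<q\qquad\text{and}\qquad|Y\cap B|<q.
\]
Any two such sides intersect, and their union is not $E$, so they are nested. Distinct edges therefore give sides of distinct sizes, all strictly between $|X|-q$ and $|X|+q$. Hence the core has at most $2q-1$ edges and at most $2q$ vertices. At most $D$ maximal free branches hang from each vertex.
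\end{proof}

\begin{lemma}\label{lem.graft}
For every $\PP$-tree $T$ there is a $\PP$-tree $T^X$ that has $X$ as a branch, and in which each pure branch of $T$ is a branch carrying the same subtree.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.centroid}, some edge $e$ of $T$ has at least $q$ elements of $X$ in each of its sides $B$ and $B^c$. Subdivide $e$ and attach there a new leaf, standing for the whole set $X$. Delete the original leaves in $X$, prune what no longer leads to a leaf, and suppress vertices of degree two. Call the resulting tree $T_Y$. We read its stars as partitions of $E$.

If the new vertex survives, its star is $(X,B\cap Y,B^c\cap Y)$, which lies in $\PP$ by (T1) and (P2). Any other inner vertex comes from a vertex of $T$ with star $(B_0,\dots,B_d)$, where $B_0$ is the part in the direction of $e$. Its new star is the shift by $X$. Since $B_0$ contains one side of $e$, this lies in $\PP$ by (T2). A branch of $T$ contained in $Y$ is unaffected, because $e$ has elements of $X$ on both sides.

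Construct $T_X$ in the same way, with $X$ and $Y$ exchanged. Remove the two new leaves and join their neighbors by an edge to obtain $T^X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.reach}]
Partition $E$ into at most $2qD$ free branches by Lemma~\ref{lem.core}, and sort each of them by Lemma~\ref{lem.sort}. This takes at most $|E|-2$ moves. In the resulting tree $T$, the set $E$ is partitioned into at most $4qD$ pure branches. By Lemma~\ref{lem.graft}, one more move, of size at most $4qD$, takes $T$ to $T^X$.
\end{proof}

\section{The induction}\label{sec.induction}

\begin{proof}[Proof of Theorem~\ref{thm.moves}]
We show by induction on $n=|E|\geq3$ that $(n-2)^2$ moves suffice. If $n<D^{a+2}$, any two trees differ by a single move of size $n$.

Otherwise choose $q$ and $X$ by Lemma~\ref{lem.tight}. Since $4qD\leq2D^{a+2}$, Proposition~\ref{prop.reach} lets us assume, after $2(n-1)$ moves, that both trees have $X$ as a branch.

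Let $E/X$ be obtained by collapsing $X$ to one element. Then $\lambda$ restricts to a connectivity function on $E/X$. The members of $\PP$ that do not split $X$ form an admissible set on $E/X$, of the same order and degree, because every set appearing in (P3) is then a subset of $E/X$. The same holds for $E/Y$. A $\PP$-tree with branch $X$ is the same thing as a pair of such trees, on $E/X$ and on $E/Y$, and a move in either is a move of the same size in the whole tree.

Put $r=|X|-1$ and $s=|Y|-1$, so that $r,s\geq2$ and $r+s=n-2$. By induction, the total number of moves is at most
\[
2(n-1)+r^2+s^2=(n-2)^2+2(n-1-rs).
\]
Finally $rs\geq2(n-4)\geq n-1$, since $n\geq9$.
\end{proof}

\chapter{The threshold for finite presentation}\label{sec.threshold}

We now show that the bound $\floor{3a/2}$ in Proposition~\ref{prop.admissible} cannot be improved, by this or any other method. We first describe the obstruction in terms of tree decompositions, and then apply it to each of the two syntaxes.

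\section{A graph with two incompatible constructions}\label{sec.graph}

Let $a\geq4$, and write $a=2w+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then $w\geq2$ and $\floor{3a/2}=3w+\varepsilon$. For $n>2w$, the graph $G_n$ consists of:
\begin{itemize}
\item a \emph{strip} of vertices $1,\dots,n$, where $i$ and $j$ are adjacent if $0<|i-j|\leq w$, with ends $L=\{1,\dots,w\}$ and $R=\{n-w+1,\dots,n\}$;
\item a set $U$ of $w$ pairwise nonadjacent vertices, each adjacent to all of $L\cup R$;
\item a set $Z$ of $\varepsilon$ vertices, adjacent to all the others.
\end{itemize}
For $a=4$ this is the network \eqref{eq.picture}.

\begin{example}\label{ex.two}
The graph $G_n$ has two tree decompositions in which every bag has $a+1$ elements and adjacent bags share $a$ elements. The first is the path of bags
\[
\{i,\dots,i+w\}\cup U\cup Z,\qquad1\leq i\leq n-w.
\]
The second is the path of bags
\[
\{i,\dots,i+w\}\cup R\cup Z,\qquad1\leq i\leq n-2w,
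\]
with a bag $\{u\}\cup L\cup R\cup Z$ attached to the first of these for each $u\in U$. Every bag of the first decomposition contains $U$, and no bag of the second does.
\end{example}

There is nothing between these extremes: if one bag contains $U$, then many do.

\begin{lemma}\label{lem.gap}
Consider a tree decomposition of $G_n$ with bags of size at most $\ell<\floor{3a/2}$, and suppose that some bag contains $U$. Then some bag contains $U\cup Z\cup L$, and some bag contains $U\cup Z\cup R$. The path between any two such bags has at least $n/\ell$ vertices, and all its bags contain $U$.
\end{lemma}
\begin{proof}
The decomposition remains valid if we add edges to make $U$ a clique. Then $U\cup Z\cup L$ and $U\cup Z\cup R$ are cliques, so each lies in a bag. Every bag on the path $P$ between two such bags contains $U\cup Z$. It suffices to show that the union $W$ of the bags on $P$ contains the whole strip.

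Suppose not, and let $C$ be a connected component of $G_n-W$. The bags that meet $C$ form a subtree disjoint from $P$. Let $p$ be the vertex of $P$ nearest to this subtree. Each neighbor of $C$ outside $C$ lies both in a bag of that subtree and in a bag on $P$, so it lies in the bag at $p$.

The set $C$ lies in the strip and avoids $L\cup R$. If $i$ and $j$ are its least and greatest elements, then $i-w,\dots,i-1$ and $j+1,\dots,j+w$ are $2w$ distinct neighbors of $C$. Together with $U\cup Z$, they give $3w+\varepsilon>\ell$ elements in the bag at $p$. This is a contradiction.
\end{proof}

\section{Finite presentation of the operad}\label{sec.mainproof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that $\ell\geq\floor{3a/2}$, and take two terms with the same value $\varphi$. By Remark~\ref{rem.floating}, we may assume that $\varphi$ has no floating nodes. The set $\PP_\varphi$ is admissible by Proposition~\ref{prop.admissible}. By Proposition~\ref{prop.translate} and Theorem~\ref{thm.moves}, the two terms are joined by rewrites of size at most $2(2^\ell+1)^{a+2}$. This bound does not depend on $\varphi$, so $\W_{a,\ell}$ is finitely presented.

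Now suppose that $a<\ell<\floor{3a/2}$, which forces $a\geq4$. Given any $K$, choose $n>K\ell$ with $n>2w$. Let $\varphi_n$ be the wiring diagram whose nodes are the vertices of $G_n$, with a two-port inner box for each edge and an empty outer box. In any term with value $\varphi_n$, the nodes of each generator map to a set of at most $\ell$ vertices of $G_n$. These sets are the bags of a tree decomposition of $G_n$.

Conversely, each decomposition in Example~\ref{ex.two} gives a term. Assign each edge of $G_n$ to a bag containing it, and choose a root. At each bag, use the small diagram whose nodes are that bag and whose boxes are the assigned edges and the intersections with adjacent bags. The root also receives the empty outer box. Factoring these small diagrams into generators adds only subsets of the existing bags. We obtain terms $t_1$ and $t_2$ with value $\varphi_n$, such that some bag of $t_1$ contains $U$ and no bag of $t_2$ does.

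If some bag of a term contains $U$, then by Lemma~\ref{lem.gap} more than $K$ bags do. A rewrite of size at most $K$ removes at most $K$ generators, and leaves the bags of the others unchanged. So the rewritten term again has a bag containing $U$. Hence no sequence of such rewrites leads from $t_1$ to $t_2$, and $\W_{a,\ell}$ is not finitely presented.
\end{proof}

\begin{remark}
The second half of the proof never uses the bound on the number of ports in the intermediate terms. The obstruction therefore persists if only the number of nodes is restricted.
\end{remark}

\section{Graphs with sources}\label{sec.hr}

We finish with the question of Courcelle and Engelfriet. It needs a separate argument, since their equations may mention constants and may repeat variables.

Graphs may now have loops and parallel edges. A \emph{$k$-graph} is a graph in which some vertices, the \emph{sources}, carry distinct labels from $\{1,\dots,k\}$. The operations are parallel composition, which takes a disjoint union and identifies equally labeled sources; forgetting a label; and permuting the labels. The constants are the empty graph, a single source, and a single edge or loop on sources. The algebra $\HR_k$ consists of the isomorphism classes of $k$-graphs that these generate. A \emph{finite equational presentation} is a finite set of equations, valid in $\HR_k$, that implies every valid equation between variable-free terms. The proof below applies unchanged if the edges are directed, or if terms are sorted by their sets of labels, as in \cite{DHP}.

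We use the standard correspondence between terms and tree decompositions \cite{CE}. The value of each subterm embeds in the value of the whole term, and a vertex that is not a source of the subterm already has all its edges there. The source sets of the subterms are the bags of a tree decomposition. Conversely, a tree decomposition with bags of size at most $k$ gives a term of $\HR_k$ whose source sets are subsets of the given bags and include each of them.

\begin{proof}[Proof of Theorem~\ref{thm.hr}]
For $k\geq5$ we have $k<\floor{3(k-1)/2}$, so the first statement is the case $\ell=k$ of the second. Put $a=k-1$. Suppose given finitely many equations valid in $\HR_\ell$, with at most $K$ operation symbols and constants on each side. Choose $n>(K+3)\ell$.

Form $G_n^+$ from $G_n$ by adding a loop at each vertex of $L\cup R$ and doubling each edge between $U$ and $L\cup R$. This does not change the tree decompositions. Call a subterm a \emph{witness} if its value has a vertex that carries a loop, is not a source, and is joined by double edges only to sources. Being a witness depends only on the isomorphism class of the value. Let $t$ be a variable-free term of $\HR_\ell$ with value $G_n^+$.

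\emph{If $t$ has a witness, then some bag contains $U$.} Indeed, the looped vertex lies in $L\cup R$, all its edges are present in the witness, and its double edges lead to all of $U$.

\emph{If some bag contains $U$, then $t$ has more than $K$ witnesses.} Choose a path as in Lemma~\ref{lem.gap} that is as short as possible. Then no interior bag of the path contains all of $L$ or all of $R$. Let $p$ be an interior vertex of the path, other than the vertex nearest the root of $t$. One end of the path lies below $p$; say its bag contains $L$. Some vertex of $L$ is missing from the bag at $p$, so it belongs to the value at $p$ without being a source. All of $U$ consists of sources there, so $p$ is a witness. This gives at least $n/\ell-3>K$ witnesses.

Now apply one of the equations to $t$, in either direction, obtaining $t'$. Every variable on one side of a valid equation occurs on the other. Otherwise, adding an isolated unlabeled vertex to the value of that variable would change the number of vertices on one side only. Hence every subterm of $t$ lying within a substituted variable reappears in $t'$. Every subterm of $t$ that contains the rewritten part, or is disjoint from it, has a counterpart in $t'$ with isomorphic value. At most $K$ subterms of $t$ are of neither kind. So if $t$ has a witness, then so does $t'$.

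Example~\ref{ex.two} gives two terms of $\HR_k$ with value $G_n^+$, of which the first has a witness and the second does not. The given equations therefore do not imply that these terms are equal.
\end{proof}

Together with the positive results of \cite{CP,DP,DHP}, this shows that the graphs of treewidth at most $t$ have a finite equational presentation exactly when $t\leq3$.

\end{document}
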